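\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cU}{\mathcal U}
\newcommand{\sM}{\mathsf M}

\begin{document}
\title[Optimal exponents in $L_p$-Brunn-Minkowski inequalities]{On optimal exponents in $L_p$-Brunn-Minkowski type inequalities for measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 52A40; Secondary: 28A75, 26D15}
\keywords{$L_p$-Brunn-Minkowski inequality, Gardner-Zvavitch conjecture, log-concave measure, localization, Airy function}

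\begin{abstract}
In 2020 Roysdon and Xing proved the $L_p$-Brunn-Minkowski inequality ($L_p$-BMI), $p\ge1$, with exponent $\frac{p}{n+s}$, for Borel sets and measures on $\R^n$ with $(1/s)$-concave densities. In this paper we raise this exponent whenever $p>1$ and the density is bounded and positive at the origin. If the density is maximal at the origin, the new exponent is $\frac1{n+s}+\frac{p-1}{n}$.

Additionally, for such densities we show that the exponent $\frac pn$ of the Lebesgue measure is valid for all Borel sets, with no symmetry assumption, once $p$ passes a threshold of order $1+\big(\frac{n^2s}{n+s}\big)^{1/3}$, and that this order is optimal. As $n,s\to\infty$ we find the sharp constant in the threshold and the asymptotics of the best exponent for every $p$. For log-concave measures the threshold is $\big(\frac{3}{4\fa}+o(1)\big)n^{2/3}$, where $-\fa$ is the first zero of the Airy function.
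\end{abstract}

\maketitle

\section{Introduction}

We work in $\R^n$, $n\ge2$, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. For $t\in[0,1]$, $\alpha>0$ and $a,b>0$ put
\[
M_\alpha^t(a,b)=\big((1-t)a^\alpha+tb^\alpha\big)^{1/\alpha},\qquad M_0^t(a,b)=a^{1-t}b^t,
\]
and let these means be $0$ if $ab=0$. Given $s\in(0,\infty]$, a function $\phi\colon\R^n\to\R_+$ is $(1/s)$-concave if $\phi((1-t)x+ty)\ge M^t_{1/s}(\phi(x),\phi(y))$ for all $x,y,t$. The case $s=\infty$ is log-concavity. The following extension of the Brunn-Minkowski inequality is due to Borell \cite{Bor} and to Brascamp and Lieb \cite{BL}.

\begin{theorem}[Borell-Brascamp-Lieb inequality for measures]\label{t:BBL}
If $\mu$ has a $(1/s)$-concave density, then $\mu((1-t)A+tB)\ge M^t_{1/(n+s)}(\mu(A),\mu(B))$ for all Borel sets $A,B\subset\R^n$ and $t\in[0,1]$.
\end{theorem}

Let $p\ge1$ and write $q=p-1$ throughout. Firey \cite{Fi} defined the $L_p$-Minkowski combination of convex bodies $A,B$ containing the origin as the body with support function $((1-t)h_A^p+th_B^p)^{1/p}$. Lutwak, Yang and Zhang \cite{LYZ} extended it to arbitrary sets by the formula
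\begin{equation}\label{e:sum}
(1-t)\cdot_pA+_pt\cdot_pB=\bigcup_{0\le\lambda\le1}\Big((1-t)^{\frac1p}(1-\lambda)^{\frac qp}A+t^{\frac1p}\lambda^{\frac qp}B\Big).
\end{equation}
By H\"older's inequality the two coefficients have sum at most $1$. For Borel $A,B$ the set \eqref{e:sum} is analytic, hence measurable. We say that $\mu$ satisfies the \emph{$L_p$-BMI with exponent $\alpha$} if
\begin{equation}\label{e:BMI}
\mu((1-t)\cdot_pA+_pt\cdot_pB)\ge M_\alpha^t(\mu(A),\mu(B))
\end{equation}
for all Borel sets $A,B$ and all $t\in[0,1]$. A larger $\alpha$ gives a stronger inequality. For the Lebesgue measure the best exponent is $p/n$ \cite{LYZ}. Roysdon and Xing \cite[Theorem 1.3]{RX} proved the following; see also Wu \cite{Wu} for the underlying functional inequality.

\begin{theorem}[$L_p$-BMI of Roysdon and Xing]\label{t:RX}
Let $s<\infty$. A measure with a $(1/s)$-concave density whose support contains the origin satisfies the $L_p$-BMI with exponent $\frac p{n+s}$.
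\end{theorem}

The condition on the origin is implicit in their proof. For log-concave measures, where this exponent degenerates, they obtained the exponent $p/n$ for convex bodies containing the origin at the price of a multiplicative constant \cite[Section 6]{RX}. Gordo Malag\'on and Yepes Nicol\'as \cite{GY} later found a general principle turning a Minkowski exponent $\alpha$ into the $L_p$ exponent $p\alpha$. In the setting of Theorem~\ref{t:RX} it again gives $\frac p{n+s}$.

The question whether the Lebesgue exponent persists for other measures goes back to Gardner and Zvavitch \cite{GZ}. For origin-symmetric convex bodies it was answered in the Gaussian case by Eskenazis and Moschidis \cite{EM}. For such bodies and all even log-concave measures, it follows by \cite{Sa,HKL} from the log-Brunn-Minkowski inequality, a proof of which appears in the recent preprint \cite{OAI}. Without symmetry, and for $p=1$, the Gaussian exponent for convex bodies containing the origin is smaller than $\frac1n$ \cite{NT} and at least $\frac1{2n}$ \cite{KL,AR}; it was determined by Yang \cite{Ya}. For the density $e^{-\|x\|}$ it is $0$ \cite{XY}.

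Here we keep the generality of Theorem~\ref{t:RX}: the sets are arbitrary and nothing is symmetric. Our first result contains Theorem~\ref{t:RX} as the case $\vartheta=0$.

\begin{theorem}[Improved $L_p$-BMI for measures with $(1/s)$-concave densities]\label{t:A}
Let $\mu$ have a $(1/s)$-concave density $\phi$ whose support contains the origin, and let $\vartheta=\phi(0)/\sup\phi\in[0,1]$. Put $d=n+s(1-\vartheta^{1/s})$ if $s<\infty$. If $s=\infty$, assume $\vartheta>0$ and put $d=n+\log(1/\vartheta)$. Then $\mu$ satisfies the $L_p$-BMI with exponent
\[
\frac1{n+s}+\frac{p-1}{d}.
\]
\end{theorem}

An additive gain of this kind was found for symmetric convex sets by Hosle, Kolesnikov and Livshyts \cite{HKL}, using second variations.

Let $\mathcal P_{n,s}$ be the class of measures on $\R^n$ having a $(1/s)$-concave density with maximum at the origin. Let $\alpha(n,s,p)$ be the largest exponent with which every $\mu\in\mathcal P_{n,s}$ satisfies the $L_p$-BMI. Set
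\[
\eta=\frac s{n+s},\qquad Q=(n^2\eta)^{1/3},
\]
so that $\eta=1$ and $Q=n^{2/3}$ for $s=\infty$. Theorem~\ref{t:A} and the Lebesgue measure give
\begin{equation}\label{e:range}
p-\eta\le n\,\alpha(n,s,p)\le p.
\end{equation}
Our main results locate $\alpha(n,s,p)$ in this interval.

\begin{theorem}[$L_p$-BMI with the Lebesgue exponent]\label{t:B}
There is an absolute constant $C$ such that, for all $n\ge2$ and $s\in(0,\infty]$, the following holds. If $p\ge C(1+Q)$, then
\begin{equation}\label{e:GZ}
\mu((1-t)\cdot_pA+_pt\cdot_pB)^{\frac pn}\ge(1-t)\mu(A)^{\frac pn}+t\mu(B)^{\frac pn}
\end{equation}
for all $\mu\in\mathcal P_{n,s}$, all $t\in[0,1]$ and all Borel sets $A,B$ of positive measure. If $1\le p\le Q/C$, then $\alpha(n,s,p)<p/n$.
\end{theorem}

Let $-\fa=-2.338\ldots$ be the largest zero of the Airy function $\Ai$, and define
\[
\Psi(\kappa)=\max_{v\ge0}\big[2v-v^2-\fa\kappa(2v)^{2/3}\big],\qquad \kappa_*=\frac3{4\fa}=0.3207\ldots
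\]
The function $\Psi$ is continuous on $[0,\infty)$, with $\Psi(0)=1$ and $\Psi(\kappa)<1$ for $\kappa>0$. Since $(2v-v^2)/(2v)^{2/3}$ has maximum $3/4$, we have $\Psi(\kappa)=0$ exactly when $\kappa\ge\kappa_*$.

\begin{theorem}[Optimal exponent and sharp threshold]\label{t:C}
As $\min\{n,s\}\to\infty$, with $s=\infty$ allowed, one has, uniformly in $p\ge1$,
\[
n\,\alpha(n,s,p)=p-\eta\big(\Psi(p/Q)+o(1)\big).
\]
Moreover, given $\e>0$, if $\min\{n,s\}$ is large enough, then
\[
\alpha(n,s,p)=\frac pn\ \text{ for }p\ge(\kappa_*+\e)Q,\qquad
\alpha(n,s,p)<\frac pn\ \text{ for }p\le(\kappa_*-\e)Q.
\]
\end{theorem}

The upper bounds come from an even product measure and convex bodies containing the origin. So the threshold is the same in the setting of Gardner and Zvavitch.

In Section 2 we prove Theorem~\ref{t:A}, and deduce Theorems~\ref{t:B} and~\ref{t:C} from a planar inequality and an upper bound. The reduction to the plane is the localization method of Gromov and Milman \cite{GM} and of Lov\'asz and Simonovits \cite{LS}. Sections 3 and 4 prove the planar inequality by means of Knothe's map \cite{Kn}. The main idea is to let the parameter $\lambda$ in \eqref{e:sum} depend on the value of the density at the point being produced, instead of fixing one $\lambda$ as in \cite{LYZ,GY}. Section 5 contains the upper bound.

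We also use the notation $N=n\eta$ and $\ell=N/Q$. Then $\frac12\min\{n,s\}\le N\le\min\{n,s\}$, and
\begin{equation}\label{e:scales}
Q^3=nN,\qquad \ell^2=\eta Q,\qquad \frac{\ell^2}N=\frac\ell Q=\frac N{Q^2}\le n^{-1/3},\qquad \frac\ell s\le\frac1Q.
\end{equation}
For $s=\infty$ the expression $(1-x/s)^s$ means $e^{-x}$.

\section{$L_p$-Brunn-Minkowski type inequalities for measures with $(1/s)$-concave densities}

We begin with the result that needs only one value of $\lambda$.

\begin{proof}[Proof of Theorem~\ref{t:A}]
Let $0<c\le1$ and let $x$ be interior to the support of $\phi$. If $s<\infty$, concavity gives
\[
\phi(cx)^{1/s}\ge\big(c+(1-c)\vartheta^{1/s}\big)\phi(x)^{1/s}\ge c^{1-\vartheta^{1/s}}\phi(x)^{1/s}.
\]
If $s=\infty$, then $\phi(cx)\ge\vartheta^{1-c}\phi(x)\ge c^{\log(1/\vartheta)}\phi(x)$. In both cases $\mu(cB)\ge c^d\mu(B)$ for every Borel set $B$.

We may assume $p>1$, $0<t<1$ and $0<\mu(A)\le\mu(B)<\infty$. Let $w=d/(n+s)\in[0,1]$, $\rho_0=\mu(A)^{1/d}$ and $\rho_1=\mu(B)^{1/d}$. Multiply $\mu$ by a constant so that $M^t_{q+w}(\rho_0,\rho_1)=1$. Then $\rho_0\le1$, and we must show that the set $S$ in \eqref{e:sum} has $\mu(S)\ge1$.

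The choice $1-\lambda=(1-t)\rho_0^p$ gives $S\supset aA+bB$, where
\[
a=(1-t)\rho_0^q,\qquad b=t^{1/p}(1-a\rho_0)^{q/p}\le1-a.
\]
By Theorem~\ref{t:BBL} and the dilation bound, $\mu(S)^{1/d}\ge M_w^{1-a}(\rho_0,y)$ with $y=b\rho_1/(1-a)$. For $x\ge-q$ define
\[
J(x)=\log\frac{1-a\rho_0^x}{1-a},\qquad I(x)=\int_0^1J'(ux)\,du,
\]
so that $J(x)=xI(x)$. Then $M_w^{1-a}(\rho_0,y)\ge1$ is equivalent to $\log y\ge I(w)$. From $t=1-a\rho_0^{-q}$ and $t\rho_1^{q+w}=1-a\rho_0^w$ we get
\[
\log\frac b{1-a}=\frac{J(-q)+qJ(1)}p,\qquad \log\rho_1=\frac{J(w)-J(-q)}{q+w}.
\]
Therefore
\[
\log y-I(w)=q\left[\frac{I(1)-I(-q)}{1+q}-\frac{I(w)-I(-q)}{w+q}\right].
\]
The function $J'(x)=\log(1/\rho_0)\sum_{j\ge1}a^j\rho_0^{jx}$ is convex, and hence so is $I$. As $w\le1$, the bracket is non-negative.
\end{proof}

By a \emph{planar model} we mean a measure on $\{(x,y)\in\R^2:y>0\}$ of the form
\[
d\nu=y^{n-2}\phi\,dx\,dy,\qquad \phi=(1-R/s)_+^s,
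\]
where $R\in C^1(\R^2)$ is convex and $R\ge R(0)=0$. An \emph{elementary set} is a finite union of non-degenerate compact axis-parallel rectangles in $\{y>0,\ \phi>0\}$. An exponent $\alpha$ is \emph{valid in the plane} for $(n,s,p)$ if \eqref{e:BMI} holds for all planar models, all elementary sets and all $t$. The next two theorems are proved in Sections 4 and 5, respectively.

\begin{theorem}[$L_p$-BMI for planar models]\label{t:plane}\
\begin{enumerate}[(i)]
\item There is an absolute constant $C$ such that $p/n$ is valid in the plane if $p\ge C(1+Q)$.
\item Let $\kappa>0$ and $\e\in[0,1)$ satisfy
\begin{equation}\label{e:pos}
\e+v^2-2v+\fa\kappa(2v)^{2/3}>0\quad\text{for all }v>0.
\end{equation}
Along any sequence of triples $(n,s,p)$ with $N\to\infty$ and $p/Q\to\kappa$, the exponent $(p-\e\eta p/q)/n$ is eventually valid in the plane.
\end{enumerate}
\end{theorem}

\begin{theorem}[Upper bound for the exponent]\label{t:upper}
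Along any sequence of triples with $Q\to\infty$ and $p/Q\to\kappa\in[0,\infty)$, one has $\liminf\,(p-n\alpha(n,s,p))/\eta\ge\Psi(\kappa)$.
\end{theorem}

We need the localization lemma of \cite{LS}. It states that if $f_0,f_1$ are lower semicontinuous integrable functions on $\R^m$ with positive integrals, then there are $w_0,w_1\in\R^m$ and an affine function $l$, positive on $(0,1)$, such that
\[
\int_0^1f_i((1-\lambda)w_0+\lambda w_1)\,l(\lambda)^{m-1}\,d\lambda>0,\qquad i=0,1.
\]

\begin{lemma}\label{l:loc}
If $\alpha>0$ is valid in the plane, then $\alpha(n,s,p)\ge\alpha$.
\end{lemma}

\begin{proof}
Suppose that \eqref{e:BMI} fails for some $\mu\in\mathcal P_{n,s}$, with density $\phi$ normalized by $\phi(0)=1$. By inner regularity we may take $A,B$ compact. Write $\phi=(1-R/s)_+^s$, with $R$ convex and equal to $+\infty$ where $\phi=0$. The Moreau envelopes $\inf_z(R(z)+j\|x-z\|^2)$ are convex, $C^1$, non-negative, vanish at $0$, and increase to $R$ almost everywhere. So we may assume $R\in C^1(\R^n)$.

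Replace $A,B$ by small open neighbourhoods, and let $S$ be the compact set \eqref{e:sum} formed from their closures. We still have $\mu(S)<M_\alpha^t(\mu(A),\mu(B))$. Hence there are $m_0,m_1>0$ with $M_\alpha^t(m_0,m_1)=1$ such that
\[
F_0=(1_A-m_01_S)\phi,\qquad F_1=(1_B-m_11_S)\phi
\]
have positive integrals. These functions are bounded, compactly supported and lower semicontinuous. Some hyperplane through $0$ bisects $\int F_0$, and on one of its sides both integrals are positive. Take this side to be $\{x_n>0\}$.

The functions $f_i(w)=\int_0^\infty F_i(uw,u)u^{n-1}\,du$ on $\R^{n-1}$ are integrable, have positive integrals, and are lower semicontinuous by Fatou's lemma. Apply the localization lemma and substitute $(u_0,u_1)=(u(1-\lambda),u\lambda)$. This gives
\[
\int_{\mathcal C}(F_i\circ T)\,y^{n-2}\,du_0\,du_1>0,\qquad i=0,1,
\]
where $\mathcal C=(0,\infty)^2$, $T(u_0,u_1)=u_0(w_0,1)+u_1(w_1,1)$ and $y=l(0)u_0+l(1)u_1$.

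Choose linear coordinates $(x,y)$ on $\R^2$, and let $\nu$ be the planar model defined by $R\circ T$. The sets $A'=\mathcal C\cap T^{-1}A$ and $B'=\mathcal C\cap T^{-1}B$ are open and bounded. Since $\mathcal C$ is a convex cone, their combination lies in $S'=\mathcal C\cap T^{-1}S$. We have $\nu(A')>m_0\nu(S')$ and $\nu(B')>m_1\nu(S')$, and these inequalities persist for suitable elementary subsets of $A'$ and $B'$. This contradicts the validity of $\alpha$ in the plane.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:B} and~\ref{t:C}]
Inequality \eqref{e:GZ} follows from Theorem~\ref{t:plane}(i) and Lemma~\ref{l:loc}. Since $\frac14<\kappa_*$, Theorem~\ref{t:upper} yields $Q_0$ such that $\alpha(n,s,p)<p/n$ whenever $Q\ge Q_0$ and $p\le Q/4$. Taking $C\ge\max\{4,Q_0\}$ completes Theorem~\ref{t:B}.

For Theorem~\ref{t:C} it suffices to consider sequences with $N\to\infty$ and $p/Q\to\kappa\in[0,\infty]$. If $\kappa>\kappa_*$, then eventually $\alpha(n,s,p)=p/n$, by Theorem~\ref{t:plane}(ii) with $\e=0$, or by part (i) if $\kappa=\infty$. If $\kappa\le\kappa_*$, then
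\[
\limsup\,(p-n\alpha(n,s,p))/\eta\le\Psi(\kappa).
\]
This follows from \eqref{e:range} if $\kappa=0$, and otherwise from Theorem~\ref{t:plane}(ii) with $\e\downarrow\Psi(\kappa)$. Theorem~\ref{t:upper} gives the matching lower limit, which is positive for $\kappa<\kappa_*$.
\end{proof}

\section{A transport inequality for planar models}

In this section and the next, $p\ge3$, $0<t<1$, $\nu$ is a planar model, $A,B$ are elementary sets, and $S$ is their combination \eqref{e:sum}. If $\nu(A)=\nu(B)$, then \eqref{e:BMI} holds for every $\alpha$, because $\nu$ is log-concave and $S\supset(1-t)A+tB$. So we assume $0<\nu(A)<\nu(B)$. Put $\sM=M^t_{p/n}(\nu(A),\nu(B))$, and write $\nu(A)=\sM\rho_0^n$ and $\nu(B)=\sM\rho_1^n$. Thus $\rho_0<1<\rho_1$. Define
\[
\beta=(1-t)\rho_0^p=1-t\rho_1^p,\qquad \sigma=\beta(1-\beta),\qquad
L=\frac{1/\rho_0-1}{1-\beta},\qquad G=1-\frac\beta{\rho_0}-\frac{1-\beta}{\rho_1}.
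\]
By \eqref{e:sum}, we have $S\supset\frac a{\rho_0}A+\frac b{\rho_1}B$ whenever $a,b>0$ and
\begin{equation}\label{e:curve}
\beta\Big(\frac a\beta\Big)^{p/q}+(1-\beta)\Big(\frac b{1-\beta}\Big)^{p/q}=1.
\end{equation}
On this curve $a+b\le1$ and $\Sigma:=a/\rho_0+b/\rho_1\le1$. We parametrize it by $a=\beta+\sigma\delta$.

\begin{lemma}\label{l:num}
The following hold, with absolute implied constants and an absolute $\delta_0\in(0,\frac14]$.
\begin{enumerate}[(i)]
\item $\beta pL\le1$, \ $\beta qL(1+qL)\le4$, \ and \ $G\ge\sigma L^2\big(\frac q2+\frac{q^2L}{12}\big)$.
\item For $|\delta|\le\delta_0$,
\[
\frac{db}{da}=-1-\frac\delta q(1+O(\delta)),\qquad a+b=1-\frac{\sigma\delta^2}{2q}(1+O(\delta)).
\]
\item $1-\Sigma\ge G\big(1-|\delta|(1+\frac2{qL})\big)$, and $\Sigma$ is non-decreasing in $\delta$ for $\delta\le qL$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Expanding $\beta(1+(1-\beta)L)^p=1-t<1$ to second order gives
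\[
\beta pL\big(1+\tfrac q2(1-\beta)L\big)\le1.
\]
This proves the first claim, and the second if $\beta\le\frac12$. If $\beta\ge\frac12$, then $qL\le2$ and the second claim follows too.

We have $\beta\rho_0^{-p}+(1-\beta)\rho_1^{-p}=1$, so $G\ge0$ by Jensen's inequality. Also
\begin{equation}\label{e:diff}
1/\rho_0-1/\rho_1=L+G/(1-\beta),
\end{equation}
whence $\rho_1/\rho_0\ge1+L$. Fix $\beta$ and regard $\rho_0,\rho_1,G$ as functions of $L$. Then $G(0)=0$ and
\[
G'(L)=\sigma\big((\rho_1/\rho_0)^q-1\big)\ge\sigma\big(qL+q^2L^2/4\big).
\]
Integration gives the third claim.

(ii) We have $(a/\beta)^{p/q}=1+\frac pq(1-\beta)\delta(1+O(\delta))$. By \eqref{e:curve}, $(b/(1-\beta))^{p/q}=1-\frac pq\beta\delta(1+O(\delta))$. The number $-db/da$ is the $p$-th root of the quotient of these two quantities. This gives the first formula, and integration gives the second.

(iii) By $b\le1-a$ and \eqref{e:diff}, $\Sigma\le1-G+\delta(\sigma L+\beta G)$. By (i), $\sigma L\le2G/(qL)$. Finally, $\Sigma$ is concave in $a$ and attains its maximum $1$ at $a=\beta\rho_0^{-q}\ge\beta+\sigma qL$.
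\end{proof}

For $\tau\in(0,1)$ let $D(\tau|a,b)=\tau\log\frac\tau a+(1-\tau)\log\frac{1-\tau}b$, and let $D(\tau|a)=D(\tau|a,1-a)$. Concavity of the logarithm gives, for positive arguments,
\begin{gather}
\log(au_0+bu_1)\ge\tau\log u_0+(1-\tau)\log u_1-D(\tau|a,b),\label{e:Gibbs}\\
D(\tau|a)\le\frac{(\tau-a)^2}{a(1-a)}\qquad(0<a<1).\label{e:chi}
\end{gather}

We now let $\delta$, and with it $a,b,\Sigma$, depend on $(r,k)\in[0,\infty)\times\R$. Subscripts $r,k$ on these functions denote partial derivatives, taken from the right in $r$. Put
\[
\Xi=a_k+e^{-k}b_k,\qquad a^*=a+\Xi,\qquad b^*=b-e^k\Xi.
\]
Call $\delta$ \emph{admissible} if $|\delta|\le\min\{\delta_0,qL\}$, the functions $\delta$ and $\delta_k$ are continuous, $\delta_r$ exists and is non-negative, and $a^*,b^*>0$. Call a pair $(c,\tau)$ \emph{allowed} at $(r,k)$ if
\[
0\le c\le1/\Sigma,\qquad 0<\tau<1,\qquad \pi:=(ca-a_r)/\rho_0\in(0,1).
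\]
For such a pair, with $\chi(r)=s(e^{r/s}-1)\ge r$, define
\begin{equation}\label{e:E}
\begin{split}
E={}&(n-2)\big[\log(ae^k+b)-\tau k\big]-D(\tau|a^*,b^*)-D(\tau|a,b)\\
&-sD(\tau|\pi)+(c-1)\chi(r).
\end{split}
\end{equation}
If $s=\infty$, we require $\tau=\pi$, omit the term $sD(\tau|\pi)$, and put $\chi(r)=r$.

\begin{proposition}[Transport inequality]\label{p:transport}
Let $\delta$ be admissible and $\Lambda\ge0$. Suppose that at every $(r,k)$ some allowed pair gives $E\ge-\Lambda$. Then $\nu(S)\ge e^{-\Lambda}\sM$.
\end{proposition}

\begin{proof}
Let $V=-\log\phi\ge0$. Let
\[
X_i(\omega_1,\omega_2)=\rho_i\big(x_i(\omega_1,\omega_2),\,y_i(\omega_1)\big),\qquad i=0,1,
\]
be the Knothe maps from $(0,1)^2$ to the normalized restrictions of $\nu$ to $A$ and $B$. That is, $\rho_iy_i$ is the quantile function of the second coordinate, and $\rho_ix_i(\omega_1,\cdot)$ is the conditional quantile function of the first. Both are strictly increasing. As the sets are elementary, the maps are $C^1$ off a closed null set, which we discard. With $y_i'=dy_i/d\omega_1$ and $x_i'=\partial x_i/\partial\omega_2$,
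\begin{equation}\label{e:MA}
y_i^{n-2}y_i'x_i'=\sM e^{V(X_i)}.
\end{equation}

For $r\ge0$ define
\[
Z(r,\omega)=a\,(x_0,y_0)+b\,(x_1,y_1)\in S,
\]
where $a,b$ are evaluated at $(r,k)$ with $k=\log(y_0/y_1)$. The second coordinate $ay_0+by_1$, as a function of $(y_0,y_1)$, has partial derivatives $a^*,b^*>0$. So it increases strictly with $\omega_1$. For fixed $\omega_1$ the first coordinate increases strictly with $\omega_2$. Thus $Z(r,\cdot)$ is injective, and it pulls $\nu$ back to the density
\[
J(r,\omega)=e^{-V(Z)}(ay_0+by_1)^{n-2}(a^*y_0'+b^*y_1')(ax_0'+bx_1').
\]
We use the map with index $r$ only where $V$ is close to $r$. Put $F(r,\omega)=r-V(Z(r,\omega))$. For $h>0$, Fubini's theorem and a change of variables give
\begin{equation}\label{e:shell}
\nu(S)=\frac1h\int_0^\infty\nu\big(S\cap\{0<r-V<h\}\big)\,dr
\ge\int_{(0,1)^2}\frac1h\int_0^\infty1_{\{0<F<h\}}J\,dr\,d\omega.
\end{equation}

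Fix $\omega$. Since $Z$ lies in the convex hull of $0,X_0,X_1$, the function $V(Z)$ is bounded and continuous in $r$. As $F(0,\omega)\le0$, there is a largest zero $r$ of $F(\cdot,\omega)$, and $F>0$ to its right. From now on everything is evaluated at this $r$. Write $\dot Z$ for the right derivative of $Z$ in $r$, and $\dot F=1-\langle\nabla V(Z),\dot Z\rangle\ge0$. As $h\to0$, the integrand of the outer integral in \eqref{e:shell} has lower limit at least $J/\dot F\ge Je^{1-\dot F}$, where $J/0=\infty$. By Fatou's lemma it is enough to prove
\begin{equation}\label{e:goal}
\log(J/\sM)+\langle\nabla V(Z),\dot Z\rangle\ge E
\end{equation}
for every allowed pair.

Apply \eqref{e:Gibbs} to the last two factors of $J$ and use \eqref{e:MA}. With $W=\tau V(X_0)+(1-\tau)V(X_1)-V(Z)$, this gives
\begin{equation}\label{e:step1}
\log(J/\sM)\ge(n-2)\big[\log(ae^k+b)-\tau k\big]-D(\tau|a^*,b^*)-D(\tau|a,b)+W.
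\end{equation}
Next let $\pi'=(cb-b_r)/\rho_1\ge0$. By Lemma~\ref{l:num}(iii),
\[
\pi+\pi'=c\Sigma-\Sigma_r\le\min\{1,c\},\qquad\text{and}\qquad \pi X_0+\pi'X_1=cZ-\dot Z.
\]
Convexity gives $R(X_i)\ge\langle\nabla R(Z),X_i\rangle-e_0$, where $e_0=\langle\nabla R(Z),Z\rangle-R(Z)$. Also $e_0\ge0$, since $R(0)=0$. Using $R(X_1)\ge0$, we obtain
\begin{equation}\label{e:step2}
\pi R(X_0)+(1-\pi)R(X_1)\ge\pi R(X_0)+\pi'R(X_1)\ge cR(Z)-\langle\nabla R(Z),\dot Z\rangle.
\end{equation}
If $s=\infty$, then $R=V$ and $\tau=\pi$, so \eqref{e:step1} and \eqref{e:step2} give \eqref{e:goal}. If $s<\infty$, let $u=e^{-V/s}=1-R/s$. By \eqref{e:Gibbs}, the inequality $-\log x\ge1-x$, and \eqref{e:step2},
\begin{align*}
W+sD(\tau|\pi)&\ge-s\log\frac{\pi u(X_0)+(1-\pi)u(X_1)}{u(Z)}\\
&\ge\frac{\pi R(X_0)+(1-\pi)R(X_1)-R(Z)}{u(Z)}
\ge(c-1)\chi(r)-\langle\nabla V(Z),\dot Z\rangle.
\end{align*}
Here we used $\nabla V=\nabla R/u$ and $R(Z)/u(Z)=\chi(V(Z))=\chi(r)$. Together with \eqref{e:step1}, this proves \eqref{e:goal}.
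\end{proof}

\section{$L_p$-Brunn-Minkowski inequality for planar models}

In this section we prove Theorem~\ref{t:plane} by constructing admissible functions. We first use functions of $r$ alone. For these $\Xi=0$, and \eqref{e:Gibbs} shows that, for $c\ge1$,
\begin{equation}\label{e:Esimple}
E\ge(c-1)r-nD(\tau|a,b)-sD(\tau|\pi).
\end{equation}

\begin{lemma}\label{l:start}
There is an absolute $\e_0\in(0,1)$ with the following property. Let
\[
0<g\le\min\Big\{\frac G2,\,(1-\beta)L\Big\},\qquad c=1+g,\qquad
0<r_*\le\e_0\min\Big\{\frac q{1+qL},\,\frac{qg}{n\sigma L^2}\Big\},
\]
and define $\delta^*(r)$ by $a=\beta\exp\big((c-\rho_0)\min\{r,r_*\}\big)$. Then $\delta^*$ is admissible, $c\Sigma\le1$, and
\[
nD(a|a,b)\le\tfrac12g\min\{r,r_*\}.
\]
For $r<r_*$ and every $k$, the pair $(c,a)$ is allowed and gives $E\ge0$.
\end{lemma}

\begin{proof}
We may suppose $r\le r_*$. Since $c-\rho_0\le2(1-\beta)L$ and $Lr\le\e_0$, we have $0\le\delta^*\le4Lr$. Hence $\delta^*(1+\frac2{qL})\le8\e_0$. For small $\e_0$ this gives admissibility, and Lemma~\ref{l:num}(iii) gives $\Sigma\le1-g\le1/c$. By Lemma~\ref{l:num}(ii),
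\[
nD(a|a,b)=n(1-a)\log\frac{1-a}b=O\Big(\frac{n\sigma L^2r^2}q\Big)=O(\e_0gr),
\]
which is at most $gr/2$ for small $\e_0$. For $r<r_*$ we have $a_r=(c-\rho_0)a$, so $\pi=a$. Now apply \eqref{e:Esimple}.
\end{proof}

\begin{proposition}\label{p:crude}
There is an absolute constant $C_0$ such that $\nu(S)\ge\sM$ whenever
\[
q^2\ge C_0(1+N)\qquad\text{and}\qquad q^3(1+qL)^2\ge C_0Q^3.
\]
\end{proposition}

\begin{proof}
Put $\Gamma=q(1+qL)/24$, $g=\Gamma\sigma L^2$ and $r_*=144N/\Gamma$. The condition on $g$ in Lemma~\ref{l:start} follows from Lemma~\ref{l:num}(i). For large $C_0$, the two conditions on $r_*$ follow from the two hypotheses. Take $\delta=\delta^*$ and $c=1+g$. By Proposition~\ref{p:transport}, it remains to obtain $E\ge0$ for $r\ge r_*$.

There $a_r=0$ and $\pi=ca/\rho_0$. As $a\le2\beta$ and $c\le2$,
\[
0\le\pi-a=a\big(g+c(1-\beta)L\big)\le6\sigma L\le6(1-\beta)/p.
\]
Since $0\le\delta\le\frac14$ and $p$ is large, both $a(1-a)$ and $\pi(1-\pi)$ are at least $\sigma/2$. Take $\tau=a+\eta(\pi-a)$. As $\tau\ge a$, we have $D(\tau|a,b)\le D(\tau|a)+D(a|a,b)$. Moreover $n\eta^2+s(1-\eta)^2=N$, the second term being absent for $s=\infty$. So \eqref{e:Esimple} and \eqref{e:chi} give
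\[
E\ge\tfrac12gr_*-\frac{2N}\sigma(6\sigma L)^2=0.\qedhere
\]
\end{proof}

Since $N\le Q^2$ by \eqref{e:scales}, Proposition~\ref{p:crude} proves Theorem~\ref{t:plane}(i).

For the sharp constant we let $\delta$ depend on $k$. Recall \cite[Chapter 9]{DLMF} that $\Ai''(z)=z\Ai(z)$, that $\Ai>0$ on $(-\fa,\infty)$, and that $u=-\Ai'/\Ai$ satisfies $u(z)\sim\sqrt z$ as $z\to\infty$. On $(-\fa,\infty)$ we have
\begin{equation}\label{e:Airy}
u'=u^2-z,\qquad u'>0,\qquad \liminf_{z\to\infty}u'(z)=0.
\end{equation}
Indeed, $u''=-1$ at every zero of $u'$. So if $u'\le0$ somewhere, then $u'<0$ from there on, which is impossible. The last claim follows from $u(z)=o(z)$.

A \emph{profile} is a continuous, non-decreasing, piecewise $C^1$ and eventually constant function of $\xi\in[0,\infty)$. Its derivative is taken from the right. The function $H$ in the next lemma will be the scaling limit of $E$.

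\begin{lemma}\label{l:profile}
Assume \eqref{e:pos}. Let $0\le w\le1/\kappa$, $m=1+\kappa w/8$, $0<\xi_0\le\kappa^2/12$ and $\theta_0(\xi)=m\min\{\xi,\xi_0\}$. There are $v_0\in(0,1)$, profiles $\theta_1,\dots,\theta_K$, a smooth partition of unity $\varphi_0,\dots,\varphi_K$ on $\R$, and a bounded function $\gamma(\xi,v)$ such that:
\begin{enumerate}[(a)]
\item $\varphi_0(v)=1$ and $\gamma=\kappa/4$ for $v\notin(v_0,4)$;
\item $\sup\gamma<\kappa$, and $\gamma\ge0$ for all $\xi$ beyond some fixed number;
\item with $\theta(\xi,v)=\sum_j\varphi_j(v)\theta_j(\xi)$ and
\[
H=v^2-2v+2v\theta_\xi-\theta^2/\kappa+\gamma(\xi-wv),
\]
the infimum of $H+\e$ over $\Omega=\big([0,\infty)\times[0,4]\big)\setminus\big([0,\xi_0)\times[0,v_0]\big)$ is positive.
\end{enumerate}
\end{lemma}

\begin{proof}
For fixed $(\xi,v)$, $H$ is concave in $(\theta,\theta_\xi,\gamma)$. So it suffices to construct $\theta$ and $\gamma$, as functions of $\xi$ alone, locally in $v$, and then to glue both with a partition of unity.

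First take $\theta_0$ and $\gamma=\kappa/4$. Since $m\le9/8$, we have $\theta_0^2/\kappa\le\frac\kappa8\min\{\xi,\xi_0\}$. Hence
\[
H\ge v^2\quad(\xi<\xi_0),\qquad H\ge v^2-\tfrac94v+\tfrac18\kappa\xi_0\quad(\xi\ge\xi_0,\ v\ge0).
\]
For small $v_0$, this choice works on the part of $\Omega$ where $v\le2v_0$ or $v\ge3$.

Now fix $v\in[2v_0,3]$. Let $\Delta>0$ be the left side of \eqref{e:pos}, and put $l=(2v)^{2/3}$ and $h=\Delta/(4\kappa)$. Define
\[
\theta(\xi)=\frac{2v\kappa}l\,u\Big(\frac{\xi-wv+2h}l-\fa\Big),\qquad wv-h\le\xi\le T,
\]
and extend $\theta$ continuously by constants. By \eqref{e:Airy} this is a profile, and we can choose $T>wv$ with $2v\theta'(T-)\le\Delta/4$. On $[wv-h,T)$ we have
\[
2v\theta'-\theta^2/\kappa=\fa\kappa l-\kappa(\xi-wv+2h).
\]
So $\gamma=\kappa$ gives $H+\e=\Delta/2$ there, and $H+\e\ge\Delta/4+\kappa(\xi-T)$ for $\xi\ge T$. A positive constant $\gamma$ slightly smaller than $\kappa$ therefore gives $H+\e\ge\Delta/8$ for all $\xi\ge wv-h$. For $\xi<wv-h$, a sufficiently negative constant $\gamma$ gives the same bound.

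With these functions of $\xi$ held fixed, $H$ is continuous in $v$ uniformly in $\xi$. So they work on an open interval around $v$, which we take inside $(v_0,4)$. Finitely many such intervals, together with $\R\setminus[2v_0,3]$, cover $\R$. A subordinate partition of unity finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:plane}(ii)]
Suppose that there are counterexamples $(\nu,A,B,t)$ along a subsequence. By \eqref{e:scales}, $q^2/(1+N)\to\infty$. So Proposition~\ref{p:crude} shows that $qL$ stays bounded. In particular
\begin{equation}\label{e:small}
L(1+\ell)\to0,\qquad \ell/q\to0,\qquad (1+\ell)^2/N\to0.
\end{equation}
By Lemma~\ref{l:num}(i) we may assume $\beta QL\to w\in[0,1/\kappa]$. Put
\[
r=\ell\xi,\qquad k=\eta Lv,\qquad \cU=\tfrac12N\sigma L^2.
\]
We shall verify the hypotheses of Proposition~\ref{p:transport} with $\Lambda=\e\cU$, far enough along the sequence. All error terms are uniform in $\xi\ge0$ and $v\in[0,4]$.

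\emph{Step 1: the function $\delta$.} Apply Lemma~\ref{l:profile} with $\xi_0=\e_0\kappa^2/12$. The numbers $g=\frac\kappa8Q\sigma L^2$ and $r_*=\ell\xi_0$ eventually satisfy the conditions of Lemma~\ref{l:start}. This follows from Lemma~\ref{l:num}(i), from \eqref{e:small}, and from $qg/(n\sigma L^2)\sim\kappa^2\ell/8$. Let $\delta^*$ be the resulting function. Its initial slope is $L(\rho_0+\frac\kappa8\beta QL)=L(m+o(1))$, and $L\ell\to0$. Hence $\delta^*(\ell\xi)/(L\ell)\to\theta_0(\xi)$ uniformly, together with the right derivative. Define
\[
\delta(r,k)=\varphi_0(v)\delta^*(r)+L\ell\sum_{j\ge1}\varphi_j(v)\theta_j(\xi).
\]
Then $\delta=L\ell(\theta+o(1))$, $0\le\delta_r=L(\theta_\xi+o(1))$, and $\delta_k=O(\ell/\eta)$. By Lemma~\ref{l:num}(ii) and $\ell^2=\eta Q$,
\begin{equation}\label{e:Xi}
\Xi=a_k\Big(1+e^{-k}\frac{db}{da}\Big)=O\Big(\frac{\sigma\ell}\eta\Big(\eta L+\frac{L\ell}q\Big)\Big)=O\big(\sigma L(1+\ell)\big)=o(\sigma).
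\end{equation}
Also $\Xi=0$ for $v\notin(v_0,4)$. With \eqref{e:small}, this shows that $\delta$ is admissible.

\emph{Step 2: the pair $(c,\tau)$ on $\Omega$.} Take $c=1+\frac\gamma2Q\sigma L^2=1+\gamma\cU/\ell$. Then $c\to1$. Lemma~\ref{l:num} gives $1-\Sigma\ge(\kappa-o(1))\frac Q2\sigma L^2$, so $c\Sigma\le1$ because $\sup\gamma<\kappa$. Next,
\[
\pi-a=a\big(c-1+c(1-\beta)L\big)-\frac{a_r}{\rho_0}=\sigma L(P+o(1)),\qquad P:=1+\frac{\gamma w}2-\theta_\xi.
\]
Take $\tau=\pi-(1-\eta)\sigma Lv$. The numbers $a,\pi,\tau$ are all $\beta+o(\sigma)$, so the pair is allowed.

\emph{Step 3: expansion of $E$ on $\Omega$.} Let $\bar a=a/(a+b)$. By Lemma~\ref{l:num}(ii) and $n\ell^2=NQ$,
\[
n\log(a+b)=-\cU\big(\theta^2/\kappa+o(1)\big),\qquad \bar a=a+o(\sigma L).
\]
Taylor's formula gives
\[
\log(ae^k+b)-\tau k=\log(a+b)+(\bar a-\tau)k+\tfrac12\sigma k^2(1+o(1)).
\]
So the first term of \eqref{e:E} equals
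\[
\cU\big[-\theta^2/\kappa-2vP+2(1-\eta)v^2+\eta v^2+o(1)\big].
\]
For $s<\infty$ we have $s(1-\eta)=N$, and hence
\[
sD(\tau|\pi)=\frac{s(\tau-\pi)^2}{2\sigma}(1+o(1))=\cU\big[(1-\eta)v^2+o(1)\big].
\]
By \eqref{e:Xi}, $a^*+b^*=a+b+(1-e^k)\Xi=1+O(\sigma L^2(1+\ell))$ and $a^*-\tau=O(\sigma L(1+\ell))$. Thus \eqref{e:chi} and \eqref{e:small} give
\[
D(\tau|a^*,b^*)=D\Big(\tau\Big|\frac{a^*}{a^*+b^*}\Big)-\log(a^*+b^*)=O\big(\sigma L^2(1+\ell)^2\big)=o(\cU).
\]
In the same way $D(\tau|a,b)=o(\cU)$. Finally, $(c-1)\chi(r)\ge\cU(\gamma\xi-o(1))$. Indeed, where $\gamma\ge0$ we use $\chi(r)\ge r$, and where $\gamma<0$ the variable $\xi$ is bounded and $\ell/s\to0$. Adding up,
\[
E\ge\cU\big[v^2-2vP-\theta^2/\kappa+\gamma\xi-o(1)\big]=\cU\,[H-o(1)].
\]
By Lemma~\ref{l:profile}(c), eventually $E\ge-\e\cU$ on all of $\Omega$.

\emph{Step 4: the points outside $\Omega$.} There $\delta=\delta^*$ and $\delta_k=0$. If $\xi<\xi_0$, Lemma~\ref{l:start} gives an allowed pair with $E\ge0$. Otherwise $v<0$ or $v>4$, and we use the pair chosen at $(\xi,0)$ or $(\xi,4)$, respectively. With this pair fixed, $E$ is convex in $k$. Its derivative at the endpoint $v\in\{0,4\}$ is
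\[
(n-2)\Big(\frac{ae^k}{ae^k+b}-\tau\Big)=(n-2)\sigma L\,(v-m+o(1)),
\]
since $P=m$ there. This is negative at $0$ and positive at $4$, so again $E\ge-\e\cU$.

\emph{Step 5: conclusion.} Proposition~\ref{p:transport} gives $\nu(S)\ge e^{-\e\cU}\sM$. Let $\iota=\e\eta p/q$, which eventually lies in $[0,1]$. By Jensen's inequality,
\[
M^t_{p-\iota}(\rho_0,\rho_1)^{p-\iota}=\beta\rho_0^{-\iota}+(1-\beta)\rho_1^{-\iota}\le(1-G)^\iota\le e^{-\iota G}.
\]
Since $G\ge q\sigma L^2/2$, it follows that
\[
M^t_{(p-\iota)/n}(\nu(A),\nu(B))\le e^{-n\iota G/p}\,\sM\le e^{-\e\cU}\sM\le\nu(S).
\]
This contradicts the choice of $(\nu,A,B,t)$.
\end{proof}

\section{Counterexamples to the $L_p$-Gardner-Zvavitch inequality}

In this section we prove Theorem~\ref{t:upper}. Like Nayar and Tkocz \cite{NT}, we translate a body with its tip at the origin. In place of their cone we use a body of revolution whose marginal density is close to the square of an Airy function.

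\begin{proof}[Proof of Theorem~\ref{t:upper}]
Note that $Q\to\infty$ forces $n\to\infty$. Fix $v>0$ and $T>0$. On $[0,T]$ let $\zeta(\xi)$ be the positive multiple of $(1-\xi/T)\Ai(\xi-\fa)$ with $\int_0^T\zeta^2=1$. The Airy equation, integration by parts and the decay of $\Ai$ give
\[
\fa_T:=\int_0^T(\zeta'^2+\xi\zeta^2)\,d\xi\longrightarrow\fa\qquad(T\to\infty).
\]
By \eqref{e:Airy}, $(\log\zeta)''<0$ on $(0,T)$, and $\zeta$ has simple zeros at both ends. Hence, for some $c_T>0$,
\begin{equation}\label{e:zeta}
(\log\zeta)''\le-c_T\big(1+(\zeta'/\zeta)^2\big).
\end{equation}

\emph{Step 1: the body.} Let $\Phi(x)=(1-x/s)^s$ for $x<s$, and let $\mu\in\mathcal P_{n,s}$ have density $(1-|x_1|/s)_+^s$. Put $l=(2v)^{2/3}\ell$. By \eqref{e:scales}, the quantities $l/s$, $l^2/s$, $l/n$ and $l^2/n$ all tend to $0$. For $x=l\xi\in(0,Tl)$ define
\[
\psi=\Big(\frac{\zeta(\xi)^2}{\Phi(x)}\Big)^{\frac1{n-1}},\qquad j=\frac1{1-x/s},\qquad
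\omega=(n-1)\frac{\psi'}\psi=\frac2l\,\frac{\zeta'(\xi)}{\zeta(\xi)}+j.
\]
By \eqref{e:zeta}, eventually $\omega'+\omega^2/(n-1)\le0$, that is, $\psi$ is concave. Extend $\psi$ by $0$ at the endpoints. Then
\[
K=\{(x,x')\in[0,Tl]\times\R^{n-1}:\|x'\|\le\psi(x)\}
\]
is a convex body containing $0$. Let $\E$ denote expectation under $\zeta(\xi)^2d\xi$, which is the law of $x_1/l$ under the normalized restriction of $\mu$ to $K$. Put
\[
h=\psi-x\psi',\qquad \varrho=\frac h\psi=1-\frac{x\omega}{n-1}.
\]
Since $\xi\zeta'/\zeta$ is bounded above, $\varrho\ge1-o(1)$ uniformly. Integration by parts gives
\[
\E\omega=\E j,\qquad d:=(n-1)\E\varrho=n-\E[xj].
\]
Let $z=\eta v$, define $U$ by $Ud+z\E j=1$, and set $K_\e=(1+\e U)K-\e ze_1$.

\emph{Step 2: second-order expansion.} In this step $n,s,p$ are fixed and $\e\downarrow0$. Let $W=(Ux-z)j$, so that $nU-\E W=1$. The part of $K_{\pm\e}$ in $\{x_1<0\}$ has volume $O(\e^3)$. Hence
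\[
\frac{\mu(K_{\pm\e})}{\mu(K)}=(1\pm\e U)^n\,\E\,(1\mp\e W/s)^s+O(\e^3).
\]
Expanding the logarithm, and dropping the non-negative term $\frac12\e^2\operatorname{Var}W$, we get
\begin{equation}\label{e:ends}
\log\frac{\mu(K_{\pm\e})}{\mu(K)}\ge\pm\e-\frac{\e^2}2\Big(nU^2+\frac{\E W^2}s\Big)+O(\e^3).
\end{equation}

Let $A_\pm$ be the convex hull of $K_{\pm\e}\cup\{0\}$, and let $S=\frac12\cdot_pA_-+_p\frac12\cdot_pA_+$. For a unit vector $\theta\in\R^{n-1}$, the support function of $A_\pm$ at $(-\psi'(x),\theta)$ is $(h\pm\e f)_+$, where $f=Uh+z\psi'$. So the section of $S$ at $x_1=x$ has radius at most $\psi+h\Upsilon(\e f/h)$, where
\[
\Upsilon(y)=\Big(\tfrac12(1+y)_+^p+\tfrac12(1-y)_+^p\Big)^{1/p}-1.
\]
We have $0\le\Upsilon(y)\le\min\{|y|,C_py^2\}$, and $\Upsilon(y)=\frac q2y^2+o(y^2)$ as $y\to0$.

Let $\Delta(x)=\min\{x,Tl-x\}$. Then $|f|=O(\psi/\Delta)$, $\psi^{n-1}=O(\Delta^2)$ and $h\ge\psi/2$. It follows that
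\[
\e^{-2}\big[(\psi+h\Upsilon(\e f/h))^{n-1}-\psi^{n-1}\big]
\]
is uniformly bounded on $\{\Delta\ge\e\}$. The rest of $S$ has volume $O(\e^3)$, because $S\subset(1+\e|U|)K+[-\e z,\e z]e_1$. Dominated convergence now yields
\begin{equation}\label{e:middle}
\frac{\mu(S)}{\mu(K)}\le1+\frac{\e^2}2\,q(n-1)\,\E\frac{f^2}{h\psi}+o(\e^2).
\end{equation}
Insert \eqref{e:ends} and \eqref{e:middle} into \eqref{e:BMI} with $t=\frac12$. Since $\log M_\alpha^{1/2}(e^{-\e},e^\e)=\frac12\alpha\e^2+o(\e^2)$, we obtain
\begin{equation}\label{e:local}
\alpha(n,s,p)\le nU^2+\frac{\E W^2}s+q(n-1)\,\E\frac{f^2}{h\psi}.
\end{equation}

\emph{Step 3: asymptotics along the sequence.} By \eqref{e:scales},
\[
\frac ln=\frac{4z^2}{l^2}=(2v)^{2/3}\frac\eta Q=o(\eta),\qquad
\frac nd=1+\frac ln\Big(\int_0^T\xi\zeta^2\,d\xi+o(1)\Big).
\]
Thus $nU=1-\eta v+o(\eta)$ and $W=-\eta(v+o(1))$. As $n\eta/s=1-\eta$,
\[
n\Big(nU^2+\frac{\E W^2}s\Big)=1-\eta\big(2v-v^2+o(1)\big).
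\]
The function $F=(n-1)f/\psi=(n-1)U\varrho+z\omega$ has mean $1$. Therefore
\[
(n-1)\E\frac{f^2}{h\psi}
=\frac1{n-1}\Big(\frac1{\E\varrho}+\min_{c\in\R}\E\frac{(F-c\varrho)^2}\varrho\Big)
\le\frac1d+\frac{z^2}{n-1}\,\E\frac{(\omega-\varrho)^2}\varrho.
\]
Moreover $l(\omega-\varrho)=(2+o(1))\zeta'/\zeta+o(1)$ uniformly. So the last expectation is at most $4l^{-2}\big(\int_0^T\zeta'^2+o(1)\big)$. Substituting into \eqref{e:local},
\[
n\,\alpha(n,s,p)\le p-\eta\big[2v-v^2-\fa_T\kappa(2v)^{2/3}+o(1)\big].
\]
Pass to the limit along the sequence, then let $T\to\infty$ and maximize over $v$.
\end{proof}

\begin{remark}
Adding a small ball to $A_\pm$ preserves a strict violation of \eqref{e:BMI}, so the counterexamples may be taken with the origin in their interiors.

Two questions remain open. Theorem~\ref{t:upper} applies also when $s$ is fixed, but in that case Theorem~\ref{t:B} matches the threshold $\kappa_*Q$ only up to an absolute factor. We also do not know the exact value of $\alpha(n,s,p)$ below the threshold in a fixed dimension.
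\end{remark}

\end{document}
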